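\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\it Proof: }}
\def\qed{\unskip\nobreak\hfill\rule{4pt}{7pt}\vspace{2ex}}

\begin{document}

\title{The Bernstein problem for austere submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austere submanifolds of Euclidean space are those whose normal bundle is
special Lagrangian. Their study has been mostly local, and even the
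four-dimensional ones have not been classified. In this paper we solve
the Bernstein problem for austere submanifolds in every dimension and
codimension. An entire austere graph of codimension one is a hyperplane,
with no assumption on its growth. In higher codimension it is affine if
its slope is bounded, and this condition cannot be weakened to linear
growth. Both statements are false for minimal submanifolds. We also obtain
interior curvature estimates, the regularity of Lipschitz austere graphs,
and a half-space theorem for austere hypersurfaces of any dimension.
\end{abstract}

An isometric immersion $f\colon M^n\to\R^{n+m}$ is \emph{austere} when
each of its shape operators has a spectrum that, counted with
multiplicities, is symmetric about zero. In other words, all odd powers of
the shape operators are traceless. The same definition applies in spheres,
where a submanifold is austere exactly when the cone over it is. Harvey and
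Lawson \cite{HL} singled out these submanifolds as the ones whose normal
bundle is special Lagrangian in $\C^{n+m}$. All of them are minimal, and
they include the minimal surfaces and the complex submanifolds.

Most of the later work has been local or constructive. Bryant \cite{Br}
settled the three-dimensional case and found the possible second
fundamental forms in dimension four. Dajczer and Florit \cite{DF} described
the submanifolds of rank two, and Ionel and Ivey \cite{II1}, \cite{II2}
treated several classes in dimension four. Dajczer and Vlachos \cite{DV}
gave a Weierstrass type construction of examples of rank four, among them
complete ones that are not Kaehler. Further examples and references are in
the survey of Ge and Zhou \cite{GZ}. The local classification is open from
dimension four on, and we do not obtain it here. We ask instead which
global theorems on minimal surfaces and complex submanifolds follow from
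austerity alone.

The first question of this kind is the Bernstein problem. An entire minimal
graph in $\R^{n+1}$ is a hyperplane if $n\leq 7$, by the work that ended
with Simons \cite{Ss}, but not if $n\geq 8$, as shown by Bombieri, De Giorgi
and Giusti \cite{BDG}. An entire minimal graph of bounded slope is affine
in codimension one \cite{Mo}, and in any codimension if $n\leq 3$
\cite{CO}, \cite{Ba}, \cite{FC}; see \cite{AJ} for codimension two. This
fails for $n=4$ and $m=3$: Lawson and Osserman \cite{LO} found a singular
Lipschitz minimal cone, and Ding and Yuan \cite{DY} found smooth entire
graphs asymptotic to it. The positive results in general dimension and
codimension require smallness conditions on the differential, as in
\cite{Wa}, \cite{JXY} and \cite{DJX}. In \cite{JXY} a special class of
austere submanifolds already appears in the borderline case.

In this paper we show that for austere submanifolds no restriction on the
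dimension and no smallness condition is needed. The main results are
Theorems \ref{main1} and \ref{main4}. Throughout, manifolds are connected
and without boundary, $n\geq 2$, and $B_R$ is the open Euclidean ball of
radius $R$ centered at the origin.

\begin{theorem}\label{main1}
For every $n$ there is a constant $C(n)$ with the following property. If
the graph of a smooth function $u\colon B_R\subset\R^n\to\R$ is austere,
then its shape operator at the point $(0,u(0))$ satisfies
$$
\|A\|\leq C(n)/R.
$$
In particular, any entire austere graph in $\R^{n+1}$ is a hyperplane.
\end{theorem}

For $n=2$ this is the estimate of Heinz \cite{He}. For $n\geq 8$ it cannot
be proved in the classical way, that is, by excluding area minimizing
cones. Indeed, the cone over $\Sf^3\times\Sf^3$ behind the counterexample
in \cite{BDG} is itself austere.

The normal bundle of the graph of $u\colon\R^n\to\R^m$ is congruent to the
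gradient graph of $\Phi(x,t)=\<t,u(x)\>$. Thus Theorem \ref{main1} also says
that the entire solutions of the special Lagrangian equation that have the
form $tu(x)$, $t\in\R$, are polynomials of degree at most two.
\vspace{1ex}

The argument applies to more than graphs. We say that a proper immersion
$f\colon M^n\to\R^{n+1}$ has \emph{Euclidean volume growth} if
$\vol f^{-1}(B_R)\leq CR^n$ for some constant $C$ and all $R\geq 1$.

\begin{theorem}\label{main2}
Let $f\colon M^n\to\R^{n+1}$ be a properly immersed austere hypersurface
with Euclidean volume growth. If $f$ has a smooth variation through austere
immersions whose variational vector field is nowhere tangent to $f$, then
$f(M)$ is a hyperplane. This is the case if $f$ is everywhere transversal
to a Killing field or to the position vector field.
\end{theorem}

For instance, the star-shaped minimal hypersurfaces that Hardt and Simon
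\cite{HS} associate to an area minimizing cone with an isolated singularity
are never austere, even when the cone is.
\vspace{1ex}

In arbitrary codimension we first prove a result on submanifolds of
spheres. For minimal submanifolds, the theorems of this type in \cite{Ss},
\cite{FC} and \cite{JXY} assume an explicit bound on the Gauss map, and the
link of the Lawson--Osserman cone shows that some bound is necessary.

\begin{theorem}\label{main3}
Let $g\colon L^{n-1}\to\Sf^{n+m-1}$ be a compact austere submanifold. If
some $n$-dimensional linear subspace of $\R^{n+m}$ contains no nonzero
normal vector of $g$, then $g$ is totally geodesic.
\end{theorem}

Call a Lipschitz map from a domain of $\R^n$ into $\R^m$ \emph{austere} if
its graph, taken with multiplicity one, is stationary for the volume and is
austere at every point near which it is smooth. For a smooth map this just
means that the graph is austere.

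\begin{theorem}\label{main4}
Let $u\colon B_R\subset\R^n\to\R^m$ be an austere map with Lipschitz
constant at most $K$. Then $u$ is real analytic and
$$
\|D^2u(0)\|\leq C(n,m,K)/R.
$$
In particular, any entire austere graph of bounded slope is an affine
subspace, whatever its dimension and codimension.
\end{theorem}

Holomorphic graphs show that for $m\geq 2$ the bound on the slope cannot be
dropped. Nor can it be replaced by linear growth. The graph of
$$
u\colon\R\times\C\to\C,\qquad u(s,z)=e^{is}\bar z,
$$
is congruent to $\{(s,ae^{is/2},be^{is/2}):s,a,b\in\R\}$, one of the
austere generalized helicoids of \cite{Br}. Here $|u|=|z|$, and only one
partial derivative is unbounded. Entire graphs of this kind were found by
Tsai, Tsui, Wan and Wang \cite{TTWW}.
\vspace{1ex}

Our last result extends the half-space theorem of Hoffman and Meeks
\cite{HM} to all dimensions. It is false for minimal hypersurfaces when
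$n\geq 3$, since the catenoid then lies in a slab.

\begin{theorem}\label{main5}
A properly immersed austere hypersurface of $\R^{n+1}$ that is contained in
a half-space is a hyperplane.
\end{theorem}

Theorems \ref{main1} and \ref{main2} rest on the fact that all the even
Newton transformations of an austere hypersurface are semidefinite. The
logarithmic test of Fischer-Colbrie and Schoen \cite{FS} can therefore be
iterated, and gives estimates like those of Chern, Levine and Nirenberg
\cite{CLN} in complex analysis. A single Newton transformation was used in
a related way by Impera, Mari and Rigoli \cite{IMR}, under growth
assumptions on curvature integrals. We conclude by means of the Gauss
parametrization of Dajczer and Gromoll \cite{DG}. Theorem \ref{main3} comes
from a maximum principle on the unit normal bundle, modelled on the
propagation of maxima of Bony \cite{Bo}, followed by an argument on
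Lipschitz functions in the spirit of \cite{CE}. The passage to Theorem
\ref{main4} is the usual dimension reduction, as in \cite{FC}, and the
barrier for Theorem \ref{main5} is adapted from \cite{HM}.

\section{The proofs}

We begin with the linearized form of the austerity condition.

\begin{lemma}\label{trace}
Let $A$ be a symmetric endomorphism of a Euclidean vector space. Let $B(t)$
be a smooth curve of endomorphisms with $B(0)=A$ such that all odd powers
of $B(t)$ are traceless. Then $\tr(WB'(0))=0$ for any function $W$ of $A^2$.
\end{lemma}

\proof Differentiating $\tr B(t)^{2j+1}=0$ gives $\tr(A^{2j}B'(0))=0$ for
all $j\geq 0$, and $W$ is a polynomial in $A^2$.\qed

Let $\xi,\eta$ be normal vectors and $Y$ a tangent vector at a point of an
austere submanifold of Euclidean space or of a sphere. If $W$ is a function
of $A_\xi^2$, then
\be\label{traces}
\tr(WA_\eta)=0\quad\mbox{and}\quad\tr\big(W(\n_YA)_\xi\big)=0.
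\ee
For the first equation take $B(t)=A_{\xi+t\eta}$. For the second, extend
$\xi$ by parallel transport along a curve with velocity $Y$ and write
$A_{\xi(t)}$ in a parallel frame.
\vspace{1ex}

Now let $f\colon M^n\to\R^{n+1}$ be an austere hypersurface with unit
normal field $\nu$ and shape operator $A$. Set $q=[n/2]$. The principal
curvatures are $\pm\lambda_1,\ldots,\pm\lambda_q$, together with an
additional zero if $n$ is odd. Let $s_k\geq 0$ be the $k^{th}$ elementary
symmetric function of $\lambda_1^2,\ldots,\lambda_q^2$, with $s_0=1$ and
$s_{q+1}=0$. Then $(-1)^ks_k$ is the elementary symmetric function of order
$2k$ of the principal curvatures, and those of odd order vanish. Hence the
tensors
$$
P_0=I,\qquad P_k=s_kI-A^2P_{k-1},\quad 1\leq k\leq q,
$$
are $(-1)^k$ times the Newton transformations of order $2k$. By the Codazzi
equation they are divergence free; see \cite{Re}.

On the principal directions of $\pm\lambda_a$, the eigenvalue of $P_k$ is
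the $k^{th}$ elementary symmetric function of the $\lambda_b^2$ with
$b\neq a$. On the additional direction it is $s_k$. Therefore
\be\label{newton}
0\leq P_k\leq s_kI\quad\mbox{and}\quad\tr(P_kA^2)=2(k+1)s_{k+1}.
\ee
We set $L_kv=\operatorname{div}(P_k\n v)=\tr(P_k\Hess v)$ and consider the
system
\be\label{jacobi}
L_kv+2(k+1)s_{k+1}v=0,\qquad 0\leq k\leq q.
\ee
Its first equation is the Jacobi equation of $f$.

\begin{lemma}\label{variation}
If $f_t$ is a variation of $f$ through austere immersions with variational
vector field $v\nu+f_*X$, then $v$ satisfies \eqref{jacobi}.
\end{lemma}

\proof The derivative of the shape operator $A_t$ at $t=0$ is
$\Hess v+vA^2+\mathcal{L}_XA$. Lemma \ref{trace} applies to the curve $A_t$
and also to the pullbacks of $A$ by the local flow of $X$. Since $P_k$ is a
function of $A^2$, we obtain $\tr P_k(\Hess v+vA^2)=0$. Now use
\eqref{newton}.\qed

\begin{proposition}\label{liouville}
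Let $f\colon M^n\to\R^{n+1}$ be a properly immersed two-sided austere
hypersurface with Euclidean volume growth. If \eqref{jacobi} has a smooth
positive solution $v$, then $f(M)$ is a hyperplane.
\end{proposition}

\proof We write $M_R=f^{-1}(B_R)$, where $R\geq 1$, and denote by $C$
constants that do not depend on $R$. Let $\varphi=\chi(|f|/R)$, where
$\chi$ is a smooth function with values in $[0,1]$ that equals $1$ on
$[0,1]$, vanishes on $[2,\infty)$ and satisfies $|\chi'|\leq 2$.

The function $w=\log v$ satisfies
\be\label{log}
L_kw+\<P_k\n w,\n w\>+2(k+1)s_{k+1}=0.
\ee
Multiplying by $\varphi^2$, integrating by parts and using \eqref{newton}
we have
\begin{align*}
\int_M\varphi^2\big(\<P_k\n w,\n w\>+2(k+1)s_{k+1}\big)
&=2\int_M\varphi\<P_k\n\varphi,\n w\>\\
&\leq\frac12\int_M\varphi^2\<P_k\n w,\n w\>+2\int_Ms_k|\n\varphi|^2.
\end{align*}
Starting from the volume bound, it follows by induction on $k$ that
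\be\label{growth}
\int_{M_R}s_k\leq CR^{n-2k}\quad\mbox{and}\quad
\int_{M_R}\<P_k\n w,\n w\>\leq CR^{n-2k-2},\qquad 0\leq k\leq q.
\ee

Suppose that $f$ is not totally geodesic. Let $p\geq 1$ be the largest
index such that $s_p$ is not identically zero, and set $d=n-2p$. Since $f$
is real analytic, the open set $U=\{s_p>0\}$ has full measure. It is the
set where the relative nullity subspace $\Delta=\ker A$ has its minimal
dimension $d$. On $U$ the above description of the eigenvalues gives
\be\label{top}
P_p=s_p\Pi_\Delta\quad\mbox{and}\quad
P_{p-1}|_{\Delta^\perp}=s_p(A|_{\Delta^\perp})^{-2},
\ee
where $\Pi_\Delta$ is the orthogonal projection onto $\Delta$.

The distribution $\Delta$ is integrable on $U$, its leaves are totally
geodesic in $M$ and in $\R^{n+1}$, and $\nu$ is constant along them.
Moreover, the leaves of minimal relative nullity of a complete submanifold
are complete \cite{Fe}. Thus $f$ maps each leaf isometrically onto an
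affine subspace of dimension $d$. By \eqref{top}, equation \eqref{jacobi}
for $k=p$ says that $v$ is harmonic on each leaf. Being positive, it is
constant there. Hence $\n w\in\Delta^\perp$. If $d=0$ the leaves are points
and this is trivial.

Each leaf has exactly one point closest to the origin. These points are the
zeros of the section $Z=\Pi_\Delta\n(|f|^2/2)$ of $\Delta$, whose covariant
derivative along the leaves is the identity. Therefore they form a
submanifold $Q^{2p}\subset U$ transversal to the leaves. The map
$(x,\xi)\mapsto\exp_x\xi$ identifies the bundle $\Delta|_Q$ with $U$, and
the bundle projection is the smooth map $\pi(x)=\exp_x(-Z(x))$.

The restriction $\nu|_Q$ is an immersion into $\Sf^n$, and we endow $Q$
with the metric that it induces. Since $\nu=\nu\circ\pi$, we have
$|\pi_*Y|=|AY|$ for $Y\in\Delta^\perp$. Thus the normal Jacobian of $\pi$
is $s_p$. Set $\delta=|f|$ on $Q$. For any measurable function $h\geq 0$ on
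$Q$, the coarea formula gives
\be\label{coarea}
\int_{M_R\cap U}(h\circ\pi)\,s_p
=\omega_d\int_{\{\delta<R\}}h\,(R^2-\delta^2)^{d/2},
\ee
where $\omega_d$ is the volume of the unit ball of $\R^d$ and $\omega_0=1$.
Let $\Theta$ be the squared norm of the gradient of $w|_Q$. It follows from
\eqref{top} that
$$
\<P_{p-1}\n w,\n w\>=(\Theta\circ\pi)\,s_p.
$$
Taking $h=\Theta$ in \eqref{coarea}, using \eqref{growth} for $k=p-1$ and
letting $R\to\infty$, we obtain
\be\label{finite}
\int_Q\Theta<\infty.
\ee

We now multiply \eqref{log} for $k=p-1$ by $\varphi$ and integrate by
parts. This gives
$$
2p\int_{M_R}s_p\leq\int_U\<P_{p-1}\n\varphi,\n w\>.
$$
Since $P_{p-1}\n w\in\Delta^\perp$, only the $\Delta^\perp$-component of
$\n\varphi$ contributes. The vector $f-f\circ\pi$ is tangent to the leaf,
and $\n\varphi$ vanishes where $|f|\leq R$. Hence that component has norm
at most $2(\delta\circ\pi)/R^2$. By \eqref{newton}, the Cauchy--Schwarz
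inequality, \eqref{growth} and \eqref{coarea},
\begin{align*}
2p\int_{M_R}s_p
&\leq\frac{2}{R^2}\left(\int_{M_{2R}}s_{p-1}\right)^{1/2}
\left(\int_{M_{2R}\cap U}\big((\delta^2\Theta)\circ\pi\big)s_p\right)^{1/2}\\
&\leq CR^d\left(\int_{\{\delta<2R\}}\frac{\delta^2}{R^2}\,\Theta\right)^{1/2}.
\end{align*}
The last integral tends to zero as $R\to\infty$, by \eqref{finite} and
dominated convergence. On the other hand, \eqref{coarea} with $h=1$ shows
that $R^{-d}\int_{M_R}s_p$ increases to $\omega_d\vol Q>0$. This is a
contradiction.\qed

\noindent\emph{Proof of Theorem \ref{main1}:}
Suppose that there is no such constant. After scaling, there are austere
graphs $M_j$ over $B_2\subset\R^n$ that pass through the origin and satisfy
$\|A_j(0)\|\to\infty$. Let $z_j$ be a maximum point of $(1-|z|)\|A_j(z)\|$
on the compact set $\{z\in M_j:|z|\leq 1\}$. Translate $z_j$ to the origin
and dilate by $\|A_j(z_j)\|$. We obtain austere graphs, still denoted by
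$M_j$, and radii $R_j\to\infty$ such that $M_j$ has no boundary in
$B_{R_j}\subset\R^{n+1}$ and
$$
\|A_j(0)\|=1,\qquad\|A_j\|\leq 2\;\;\mbox{on}\;\;M_j\cap B_{R_j}.
$$
Minimal graphs of codimension one are area minimizing, so that
$\vol(M_j\cap B_R)\leq c(n)R^n$ for $R\leq R_j$.

A subsequence converges smoothly, in the pointed sense and together with
the upward unit normals $\nu_j$, to a complete two-sided austere immersion
$f\colon M^n\to\R^{n+1}$. It satisfies $\|A\|\leq 2$, with $\|A\|=1$ at the
base point, and $\vol f^{-1}(B_R)\leq c(n)R^n$ for all $R$. The curvature
bound gives a positive lower bound for the volumes of the geodesic unit
balls of $M$. Hence $f^{-1}(B_R)$ cannot contain a divergent sequence, and
$f$ is proper.

By Lemma \ref{variation} applied to vertical translations, the positive
function
$$
v_j=\<\nu_j,e_{n+1}\>/\<\nu_j(0),e_{n+1}\>
$$
solves \eqref{jacobi} on $M_j$. The equation for $k=0$ is uniformly
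elliptic with bounded coefficients, and $v_j(0)=1$. By the Harnack
inequality and the Schauder estimates, a subsequence of $v_j$ converges
smoothly to a positive solution of \eqref{jacobi} on $M$. Proposition
\ref{liouville} gives $A=0$, a contradiction.

The last statement follows by letting $R\to\infty$ at each point.\qed

\noindent\emph{Proof of Theorem \ref{main2}:}
The variational vector field determines a unit normal field along which its
component $v$ is positive. Now apply Lemma \ref{variation} and Proposition
\ref{liouville}. For the last statement, observe that rigid motions and
dilations preserve austerity.\qed

We turn to arbitrary codimension. The set of unit normal vectors of a
submanifold of the sphere is usually singular. The next result says that
for an austere submanifold, any hypersurface that touches this set from one
side, even at a singular point, has a point of the submanifold as its unit
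normal.

\begin{lemma}\label{touch}
Let $g\colon L^\ell\to\Sf$ be a compact austere submanifold of a unit
sphere, and let $G\subset\Sf$ be the set of its unit normal vectors.
Suppose that the restriction to $G$ of $F\in C^\infty(\Sf)$ attains its
maximum at $y_0$ and that $\n F(y_0)=ca$, where $c\neq 0$ and $|a|=1$. Then
there is a point $x_0\in L$ at which $y_0$ is normal to $g$ and
$g(x_0)=\pm a$.
\end{lemma}

\proof Subtracting $|y-y_0|^2$ from $F$, we may assume that $y_0$ is the
only maximum point in $G$. Let $Z\subset L$ be the nonempty compact set of
points at which $y_0$ is normal. Set $h=\<g,a\>$ and $h_0=\max_Zh$. We have
to prove that $h_0^2=1$.

Let $a^\top=\n h$, and let $a^\perp$ be the component of $a$ in the normal
bundle of $g$ in $\Sf$. Fix $\beta>0$ and set $\psi=e^{\beta h}$. Then
\be\label{hesspsi}
\Hess\psi=\beta\psi\big(\beta\,a^\top\otimes a^\top-hI+A_{a^\perp}\big).
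\ee
For $\e>0$, let $(x,y)=(x_\e,y_\e)$ be a maximum point of the function
$F(y)+\e\psi(x)$ on the unit normal bundle. In what follows, $C$ denotes
constants that may depend on $\beta$ but not on $\e$. Comparison with the
points of $Z\times\{y_0\}$ gives $F(y)\geq F(y_0)-C\e$ and $h(x)\geq h_0$.
Hence, along a sequence $\e\to 0$, the point $(x,y)$ converges to
$(x_0,y_0)$ with $x_0\in Z$ and $h(x_0)=h_0$.

Varying $y$ in the fiber shows that $\n F(y)$, which is orthogonal to $y$,
is orthogonal to the whole normal space at $x$. Thus
\be\label{gradF}
\n F(y)=g_*Y+b\,g(x)
\ee
for some $Y\in T_xL$ and $b\in\R$. Passing to the limit we obtain
$a^\perp(x_0)=0$, and
\be\label{limit}
|a^\top(x_0)|^2=1-h_0^2,\qquad|Y-ca^\top(x)|\to 0.
\ee

Write $A=A_y$. Given $X\in T_xL$, let $\gamma$ be the geodesic with initial
velocity $X$ and let $\xi$ be the parallel normal field along $\gamma$ with
$\xi(0)=y$. The Euclidean derivatives of $\xi$ are
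$$
\xi'(0)=-g_*AX,\qquad
\xi''(0)=-g_*(\n_XA)_yX-\alpha(X,AX)+\<AX,X\>g(x),
$$
where $\alpha$ is the second fundamental form of $g$. The function
$F\circ\xi+\e\psi\circ\gamma$ has a maximum at $0$. Its first derivative
gives
\be\label{first}
AY=\e\n\psi.
\ee
Its second derivative, together with \eqref{gradF} and the Codazzi
equation, gives
\be\label{second}
\Hess F(g_*AX,g_*AX)-\<(\n_YA)_yX,X\>+b\<AX,X\>+\e\Hess\psi(X,X)\leq 0.
\ee

We take the trace of \eqref{second} against the positive definite
endomorphism
$$
W=(I+\e^{-3/2}A^2)^{-1}.
$$
By \eqref{traces}, the second and third terms contribute nothing, and
neither does the last term of \eqref{hesspsi}. Since
$0\leq AWA\leq\e^{3/2}I$, the contribution of the first term has absolute
value at most $C\e^{3/2}$. Dividing by $\e\beta\psi$ and using $W\leq I$,
we get
\be\label{third}
\beta\<Wa^\top,a^\top\>\leq h\tr W+C\e^{1/2}\leq\ell+C\e^{1/2}.
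\ee
On the other hand, \eqref{first} yields
$$
0\leq\<(I-W)Y,Y\>\leq\e^{-3/2}|AY|^2\leq C\e^{1/2}.
$$
It follows from \eqref{limit} that $\<Wa^\top,a^\top\>\to 1-h_0^2$. Then
\eqref{third} gives $\beta(1-h_0^2)\leq\ell$. Since $\beta$ is arbitrary,
we conclude that $h_0^2=1$.\qed

\noindent\emph{Proof of Theorem \ref{main3}:}
If $n=2$ then $g$ is a geodesic, so we assume $n\geq 3$. We argue by
induction on $m$, the case $m=0$ being trivial. Let $P$ be the given
subspace and let $\pi$ be the orthogonal projection onto $P$.

By assumption, $\pi$ maps each tangent space of the cone over $g$ onto $P$.
Hence $\pi g/|\pi g|$ is a local diffeomorphism from $L$ to the unit sphere
of $P$. It is a diffeomorphism because $L$ is compact and that sphere is
simply connected. Therefore the cone is the graph of a map
$u\colon P\to P^\perp$ that is positively homogeneous of degree one and
smooth away from the origin.

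The maximum of $F(y)=|\pi y|^2$ on the set of unit normal vectors is
$\sin^2\theta$ for some $\theta\in[0,\pi/2)$. If $\theta=0$, then all the
tangent spaces of the cone equal $P$ and we are done. Otherwise, write a
maximum point as
$$
y_0=-\sin\theta\,e+\cos\theta\,t,
$$
where $e\in P$ and $t\in P^\perp$ are unit vectors. Then
$$
\n F(y_0)=2(\pi y_0-\sin^2\theta\,y_0)
=-\sin 2\theta\,(\cos\theta\,e+\sin\theta\,t).
$$
By Lemma \ref{touch}, there is $\sigma=\pm 1$ such that $y_0$ is normal to
the cone along the ray that lies over $\sigma e$. Consider on $P$ the
Lipschitz function
$$
H(z)=\<y_0,z+u(z)\>=\cos\theta\,\<t,u(z)\>-\sin\theta\,\<e,z\>.
$$
Its differential vanishes at $\sigma e$, and by homogeneity so does $H$
itself.

The vector $t-\n\<t,u\>$ is normal to the cone, so the choice of $\theta$
gives $|\n\<t,u\>|\leq\tan\theta$. Hence $H$ is nonincreasing in the
direction of $e$. For any $z\in P$ it follows that
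$$
\sigma H(z)\geq\lim_{s\to+\infty}\sigma H(z+\sigma se)
=\lim_{s\to+\infty}\sigma sH(\sigma e+z/s)=\sigma\,dH_{\sigma e}(z)=0.
$$
Thus $\<y_0,g\>$ does not change sign on $L$. Since $g$ is minimal, the
Laplacian of this function is $-(n-1)\<y_0,g\>$, so its integral is zero.
Therefore it vanishes identically.

We have shown that $g$ is an austere submanifold of the unit sphere of
$y_0^\perp$. Since $y_0\notin P$, the orthogonal projection $P'$ of $P$
into $y_0^\perp$ has dimension $n$. If $z-\<z,y_0\>y_0$, with $z\in P$, is
normal to $g$ at some point, then so is $z$, and hence $z=0$. Thus $P'$
contains no nonzero normal vector, and the induction hypothesis
applies.\qed

For Lipschitz graphs we use the following standard facts; see \cite{Al} and
\cite{Si}. A sequence of stationary integral varifolds with locally bounded
masses has a subsequence that converges to a stationary integral varifold.
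If the limit is smooth and has multiplicity one near a point, then near
that point the terms of the sequence are eventually smooth and converge
smoothly. Finally, tangent varifolds of a stationary integral varifold are
cones, and a tangent cone to a cone at a point $z\neq 0$ is invariant under
translations by $\R z$.

\begin{lemma}\label{compact}
Let $u_j$ be austere maps with uniformly bounded Lipschitz constants that
converge locally uniformly to $u$. Then $u$ is austere, the graphs converge
as varifolds of multiplicity one, and the convergence is smooth near any
point where $u$ is smooth.
\end{lemma}

\proof Any subsequential limit $V$ of the graphs is a stationary integral
varifold supported in the graph of $u$. Let $\pi$ be the projection onto
$\R^n$, and let $\phi$ be a continuous function with compact support in the
domain. The function $(z,S)\mapsto\phi(\pi z)|\det(\pi|_S)|$ is continuous
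on the bundle of $n$-planes, and its integral over the graph of $u_j$ is
$\int\phi$. The same then holds for $V$, whose tangent planes agree almost
everywhere with those of the graph of $u$. By the area formula, $V$ is that
graph with multiplicity one. The smooth convergence follows, and austerity
is preserved under smooth limits.\qed

\noindent\emph{Proof of Theorem \ref{main4}:}
Suppose that some austere Lipschitz map is not smooth, and choose one with
$n$ as small as possible. Then $n\geq 2$, because stationary Lipschitz
curves are straight. By Lemma \ref{compact}, a tangent cone $C_0$ at a
singular point of its graph is the graph of an entire austere Lipschitz
map, and it is not a plane.

If $C_0$ were smooth away from the origin, its link would be a compact
austere submanifold of the sphere with no nonzero normal vector in
$\R^n\times\{0\}$. This is excluded by Theorem \ref{main3}. Hence $C_0$ has
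a singular point $z\neq 0$. A tangent cone $C_1$ at $z$ is again the graph
of an entire austere Lipschitz map and is not a plane. It splits as
$C_1=\R z\times C_2$ with $C_2\subset z^\perp$.

We check that $C_2$ is a Lipschitz graph. Set $V=\{0\}\times\R^m$. That
$C_1$ is an entire Lipschitz graph means that $C_1+V=\R^{n+m}$ and that,
for some $c>0$,
$$
\dist(z_1-z_2,V)\geq c|z_1-z_2|\quad\mbox{for all}\;\;z_1,z_2\in C_1.
$$
Since $z\notin V$, the subspace $V'=(V+\R z)\cap z^\perp$ has dimension
$m$. We have $C_2+V'=z^\perp$, and for $z_1,z_2\in C_2$,
$$
\dist(z_1-z_2,V')=\min_{s\in\R}\dist(z_1+sz-z_2,V)\geq c|z_1-z_2|.
$$
Thus $C_2$ is a Lipschitz graph over the $(n-1)$-dimensional orthogonal
complement of $V'$ in $z^\perp$. It is stationary, and austere where
smooth, because $C_1$ is. Being a cone and not a plane, it is singular at
the origin. This contradicts the choice of $n$.

We have proved that austere Lipschitz maps are smooth. As smooth solutions
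of the minimal surface system, they are real analytic. If the estimate
failed, then after scaling there would be austere maps
$u_j\colon B_1\to\R^m$ with Lipschitz constant at most $K$ such that
$u_j(0)=0$ and $\|D^2u_j(0)\|\to\infty$. A subsequence converges locally
uniformly. By Lemma \ref{compact} the limit is austere, hence smooth, and
then the convergence is smooth. This is a contradiction. The last statement
follows by letting $R\to\infty$ at each point.\qed

\noindent\emph{Proof of Theorem \ref{main5}:}
Let $f\colon M^n\to\R^{n+1}$ be the immersion. We may assume that the
infimum of the last coordinate $x_{n+1}$ on $f(M)$ is zero. If it is
attained, then $f(M)$ is a hyperplane by the maximum principle. Suppose
that it is not attained, and let $r$ be the distance to the
$x_{n+1}$-axis. Since $f$ is proper, there is $\delta>0$ such that
$x_{n+1}\geq\delta$ at all points of $f(M)$ where $r\leq e$.

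On the region $\{r\geq e\}$ consider the function
$$
\Psi=x_{n+1}+\e\log\log r,
$$
where $\e\in(0,1)$ is so small that $\Psi<\delta$ at some point of $f(M)$.
The function $\Psi\circ f$ is proper and nonnegative, and it is at least
$\delta$ where $r=e$. Hence it attains its minimum at a point where $r>e$.
At that point $\n\Psi$ is normal to $f$ and
$$
S\geq-A_{\n\Psi},
$$
where $S$ is the restriction of the Euclidean Hessian of $\Psi$ to the
tangent space. The largest and the smallest eigenvalue of $A_{\n\Psi}$ add
up to zero. By the monotonicity of eigenvalues, the largest and the
smallest eigenvalue of $S$ have a nonnegative sum.

But the tangent space is $(\n\Psi)^\perp$, on which $S$ has the eigenvalues
$$
\frac{\e}{r^2\log r}\qquad\mbox{and}\qquad
-\frac{\e}{r^2\log r}\cdot\frac{1+(\log r)^{-1}}{1+\e^2(r\log r)^{-2}}
$$
with multiplicities $n-1$ and $1$. Their sum is negative because
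$\e^2<r^2\log r$. This contradiction completes the proof.\qed

\end{document}
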